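\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\V}{\mathsf{V}}

\begin{document}

\title[Gradient bounds for kinetic Brownian motion]{Gradient bounds for kinetic Brownian motion under lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the transition density of kinetic Brownian motion on a complete manifold with the Riemannian heat kernel, pointwise and at the optimal rate, and deduce gradient bounds of Bakry-\'Emery and Li-Yau type. In nonnegative sectional curvature the constants depend only on the dimension. A Ricci lower bound suffices after averaging over the starting point, but not pointwise: a sectional lower bound $-K$ enters through a power of $\log K$, and an example shows that it must.
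\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature controls the heat semigroup of a complete manifold, with no other geometric input. It gives Lipschitz bounds (e.g. \cite{vRS}) as well as Gaussian estimates for the heat kernel and its gradient \cite{LY}. Much less is known for diffusions satisfying only the weak H\"ormander condition. F.~Baudoin, M.~Gordina and P.~Mariano \cite{BGM} used $\Gamma$-calculus and coupling to prove gradient bounds for Kolmogorov type diffusions whose velocity lives on a manifold and whose position lives in a flat space. One of their examples is the kinetic, or velocity spherical, Brownian motion in $\mathbb R^n$. Here we let the position of this process move on a complete manifold $M$, and we determine which curvature bounds control its semigroup.

Kinetic Brownian motion is the geodesic flow perturbed by a Brownian motion of the direction. X.-M.~Li \cite{Li} and J.~Angst, I.~Bailleul and C.~Tardif \cite{ABT} showed that it converges in law to Brownian motion when the noise is large. Convergence to equilibrium was studied in \cite{GS,BT}, and Q.~Ren and Z.~Tao \cite{RT} proved convergence of the spectrum on closed manifolds. For Gaussian velocities on compact manifolds see \cite{BL,Vi}, and for large scale estimates in flat space see \cite{Ga}. The result closest to ours is due to M.~Arnaudon, M.~B\'en\'efice, M.~Bonnefont and D.~F\'eral \cite{ABBF}, who obtained the bound $|\nabla P_tf|\le Ct^{-1/2}\|f\|_\infty$ for large $t$ in the Euclidean plane. We know of no earlier pointwise estimate for this process whose constants depend only on lower curvature bounds.

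Our main result is Theorem \ref{t.main}. Suppose that $\Ric\ge0$ and that the sectional curvature is at least $-K$, and put $\Lambda=C\log^{1+n/2}(e+K)$, where $C$ depends only on $n=\dim M$. Then for $t\ge\Lambda^2$ the kinetic kernel $p_t$ and the suitably normalized Riemannian heat kernel $h_t$ satisfy
\[
\big|p_t\big((x,v),(x',v')\big)-h_t(x,x')\big|\le\frac{\Lambda}{\sqrt t\,\operatorname{Vol}B(x,\sqrt t)}\exp\Big(-\frac{d(x,x')^2}{Ct}\Big).
\]
No upper curvature bound, injectivity radius or noncollapsing assumption is used, and the rate $t^{-1/2}$ is optimal. Gradient bounds and two-sided Gaussian bounds follow. If we average over starting points in a unit ball, the Ricci bound alone is enough (Theorem \ref{t.avg}). Pointwise it is not. In Theorem \ref{t.trap} we give manifolds with $\Ric>0$ on which the process stays in a ball of radius $5K^{-1/4}$ for a time of order $\log K$. Thus the pointwise Bakry-\'Emery and Li-Yau estimates under Ricci bounds have no kinetic analogue.

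Two techniques are involved. The first is a comparison with the heat flow on all dyadic time scales, in the spirit of M.~Avellaneda and F.-H.~Lin \cite{AL}. It combines Aronson's weighted energy estimate \cite{Ar} with the hypocoercive functional of \cite{DMS}. As in \cite{CLW}, second derivatives are handled by Bochner's formula, so only the Ricci tensor appears.

The second technique is De Giorgi's iteration. For kinetic equations in flat space the necessary gain of integrability comes from velocity averaging \cite{GIMV}, whose proof in charts requires much more than a lower curvature bound. We obtain the gain by testing the equation against the derivative of a space-time optimal transport potential along the geodesic flow. This idea is adapted from D.~Serre's compensated integrability \cite{Se}, and it is related to the work of X.~Cabr\'e \cite{Ca} on nondivergence equations and of J.~Lu \cite{Lu} on entropy decay.

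Section \ref{s.2} fixes the setting. Section \ref{s.3} contains the results that need only a Ricci bound, and Section \ref{s.4} the pointwise results. The trapping example is in Section \ref{s.5}.

\section{Kinetic Brownian motion on a Riemannian manifold}\label{s.2}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$, with distance $d$ and $V(x,r)=\operatorname{Vol}B(x,r)$. Points of the unit tangent bundle $SM$ are written $z=(x,v)$ and $z'=(x',v')$, and $SB(x,r)$ is the part of $SM$ above $B(x,r)$. We use the Liouville measure $d\mu=dx\,dv$, where $dv$ is the uniform probability on $S_xM$, and we put $\bar u=\int u\,dv$. Functions on $M$ are identified with their lifts. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$, and integrals are taken against $\mu$ unless another measure is shown. \emph{Positive constants $C,c$ depend only on $n$.}

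\begin{definition}
Let $X$ be the geodesic vector field and $\Delta_v$ the Laplacian of the fibers. Kinetic Brownian motion is the diffusion $(x_t,v_t)$ on $SM$ generated by
\[
L=X+\Delta_v .
\]
Its semigroup is $P_t$, and $p_t(z,z')$ is its density with respect to $\mu$.
\end{definition}

The kernel is smooth by H\"ormander's theorem. The position moves at unit speed, and $L^*=-X+\Delta_v$ is conjugate to $L$ by the flip $\check z=(x,-v)$. Hence
\begin{equation}\label{e.flip}
p_t(z,z')=0\ \text{ if } d(x,x')>t,\qquad p_t(z,z')=p_t(\check z',\check z).
\end{equation}
In particular $P_t$ preserves $\mu$ and $C_0^\infty(SM)$. Put $\lambda=n-1$. For smooth $g$ on $M$ and $u$ on $SM$,
\begin{equation}\label{e.id}
\begin{gathered}
Xg=\nabla g\cdot v,\qquad X^2g=\nabla^2g(v,v),\qquad \overline{X^2g}=\tfrac1n\Delta g,\\
\Delta_vXg=-\lambda Xg,\qquad \overline{(u-\bar u)^2}\le\overline{|\nabla_vu|^2}.
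\end{gathered}
\end{equation}
We compare $P_t$ with $H_t=e^{t\kappa\Delta}$, where $\kappa=1/(n\lambda)$. The kernel of $H_t$ is $h_t$.

\begin{assumption}\label{a.ric}
$\Ric\ge-1/T$ for some $T\in[1,\infty]$.
\end{assumption}

This is assumed throughout, and $T=\infty$ means $\Ric\ge0$. The Bishop-Gromov inequality gives $V(x,R)\le C(R/r)^ne^{CR/\sqrt T}V(x,r)$ for $r\le R$. So for $s\le8T$ and $b>0$,
\begin{equation}\label{e.vol}
V(y,\sqrt s)\le Ce^{Cd(x,y)/\sqrt s}V(x,\sqrt s),\qquad \int_Me^{-b\,d(x,y)^2/s}dy\le C(n,b)V(x,\sqrt s).
\end{equation}
We also use the classical estimates \cite{LY,SC}: for $s\le8T$ and $j=0,1$,
\begin{equation}\label{e.heat}
|\partial_s^jh_s(x,y)|+\sqrt s\,|\nabla\partial_s^jh_s(x,y)|\le\frac{C}{s^jV(x,\sqrt s)}e^{-d(x,y)^2/Cs},
\end{equation}
with the gradient in either variable, and $h_s(x,y)\ge c/V(x,\sqrt s)$ if $d(x,y)\le\sqrt s$. (The bound on $\nabla\partial_sh_s$ follows from the others by the semigroup property.)

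\begin{lemma}[Weighted Bochner inequality]\label{l.boch}
Let $\eta>0$ be locally Lipschitz and let $g\in C^\infty(M)$ satisfy $\int|\nabla g|^2\eta<\infty$. Then
\[
\int|\nabla^2g|^2\eta\le C\int\Big((\Delta g)^2+\big(T^{-1}+|\nabla\log\eta|^2\big)|\nabla g|^2\Big)\eta .
\]
\end{lemma}

\begin{proof}
We have $\operatorname{div}(\nabla_{\nabla g}\nabla g-\Delta g\nabla g)=|\nabla^2g|^2-(\Delta g)^2+\Ric(\nabla g,\nabla g)$. Multiply by $\eta\chi^2$, with $\chi$ a Lipschitz cutoff, integrate by parts once, and absorb the Hessian by Young's inequality. Then let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$.
\end{proof}

\section{Gradient bounds under a Ricci lower bound}\label{s.3}

\subsection{Energy estimates}

\begin{notation}\label{n.w}
Fix $o\in M$ and put $r=d(o,\cdot)$, $\V_s=V(o,\sqrt s)$ and $\omega_s=e^{\beta r^2/s}$. Given $f\in C_0^\infty(SM)$, $m\in\mathbb R$ and $s_0>0$, define for $s_0\le s\le8T$
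\[
q_s=m\,h_s(o,\cdot),\qquad w_s=P_{s-s_0}f-q_s-\lambda^{-1}Xq_s .
\]
\end{notation}

By \eqref{e.id},
\begin{equation}\label{e.F}
(\partial_s-L)w=F:=\lambda^{-1}\big(X^2q-\tfrac1n\Delta q-X\partial_sq\big),\qquad \bar F=0 .
\end{equation}
We fix $\beta=\beta(n)\in(0,1/16]$ so small that \eqref{e.vol}, \eqref{e.heat} and Lemma \ref{l.boch} with $\eta=\omega_s$ give, for $1\le s\le8T$,
\begin{equation}\label{e.Fb}
\int\big(q_s^2+s|Xq_s|^2+s^2F_s^2\big)\omega_s\le\frac{Cm^2}{\V_s}.
\end{equation}
The functions $w,\partial_sw,\nabla_vw,\Delta_vw$ have Gaussian decay, and $Xw\in L^2(\omega_s\mu)$. With the cutoffs of Lemma \ref{l.boch}, this justifies the integrations by parts below.

\begin{lemma}[Weighted energy estimate]\label{l.en}
We have
\[
\frac d{ds}\int w^2\omega_s+\int\Big(|\nabla_vw|^2+\frac{\beta r^2}{2s^2}w^2\Big)\omega_s\le2\int F^2\omega_s ,
\]
and the same holds with $\beta$ replaced by $0$.
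\end{lemma}

\begin{proof}
The derivative equals
\[
-\int\frac{\beta r^2}{s^2}w^2\omega-\int w^2X\omega-2\int|\nabla_vw|^2\omega+2\int Fw\,\omega .
\]
Since $X\omega$ has zero mean on fibers, we can replace $w^2$ by $(w-\bar w)(w+\bar w)$ in the second term. Using $|X\omega|\le2\beta r\omega/s$ and \eqref{e.id}, we bound this term by $\int(\frac12|\nabla_vw|^2+8\beta^2r^2s^{-2}w^2)\omega$. Since $\bar F=0$, the last term is at most $\int(\frac12|\nabla_vw|^2+2F^2)\omega$. Finally $8\beta^2\le\beta/2$.
\end{proof}

The next lemma controls the part of $w$ that oscillates in $x$.

\begin{lemma}[Hypocoercive estimate]\label{l.hyp}
For $s_0\le s_1<s_2\le8T$ and $\tau\ge1$,
\[
\int_{s_1}^{s_2}\|w_s\|^2ds\le C\tau\Big(\|w_{s_1}\|^2+\int_{s_1}^{s_2}\|F_s\|^2ds\Big)+\int_{s_1}^{s_2}\|H_\tau\bar w_s\|^2ds .
\]
\end{lemma}

\begin{proof}
Denote the expression in parentheses by $E$. Lemma \ref{l.en} with $\beta=0$ gives $\sup_s\|w_s\|^2+\int\|\nabla_vw\|^2ds\le CE$. Put
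\[
\phi=(1-\Delta)^{-1}\bar w,\qquad j=\overline{vw},\qquad b^2=\|\nabla\phi\|^2+\|\Delta\phi\|^2=-\langle\bar w,\Delta\phi\rangle .
\]
Then $b\le\|w\|$, $\|j\|\le\|\nabla_vw\|$ and $\partial_s\bar w=\operatorname{div}j$. Lemma \ref{l.boch} gives $\|\nabla^2\phi\|\le Cb$. The functional $I=\langle w,X\phi\rangle=\langle j,\nabla\phi\rangle$ satisfies $|I|\le\|w\|^2$, and by \eqref{e.id} and \eqref{e.F}
\[
I'=\frac{b^2}n-\langle w-\bar w,X^2\phi\rangle-\lambda\langle j,\nabla\phi\rangle+\langle F,X\phi\rangle-\|(1-\Delta)^{-1/2}\operatorname{div}j\|^2 .
\]
The last norm is at most $\|j\|$. Hence $I'\ge b^2/2n-C(\|\nabla_vw\|^2+\|F\|^2)$, and so $\int b^2ds\le CE$.

For $\xi\ge0$ we have $1-e^{-2\kappa\tau\xi}\le2\tau\xi/(1+\xi)$. By the spectral theorem $\|\bar w\|^2\le2\tau b^2+\|H_\tau\bar w\|^2$. It remains to use $\|w\|^2\le\|\bar w\|^2+\|\nabla_vw\|^2$.
\end{proof}

\subsection{Comparison with the heat semigroup}

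\begin{theorem}[Averaged local limit theorem]\label{t.avg}
Let $1\le R^2\le t\le T$, and let $f\in C_0^\infty(SM)$ vanish where $r>R$. Then
\[
\int\Big|P_tf-h_t(o,\cdot)\int f\Big|^2e^{r^2/Ct}\le\frac{CR^2}{t}\,\frac{V(o,R)}{V(o,\sqrt t)}\,\|f\|^2 .
\]
The same holds for $P_t^*$.
\end{theorem}

\begin{proof}
The statement for $P_t^*$ follows from \eqref{e.flip}. Normalize $V(o,R)\|f\|^2=1$. In Notation \ref{n.w} take $s_0=R^2$ and $m=\int f$, so that $|m|\le1$ and $\int w_s=0$. Put
\[
t_i=2^iR^2,\qquad N_i^2=\V_{t_i}\int w_{t_i}^2\omega_{t_i}+2^{-i},\qquad S_i=N_0+\dots+N_i .
\]
By \eqref{e.Fb}, $1\le N_0\le C$. We will show that $N_i\le C2^{-i/2}$ whenever $t_i\le2T$. In Steps 1 to 3 we fix such an $i$ and write $t=t_i$.

\emph{Step 1: the tails.} By Lemma \ref{l.en} and \eqref{e.Fb},
\begin{equation}\label{e.dy}
\sup_{t\le s\le2t}\int w_s^2\omega_s+\int_t^{2t}\!\!\int\Big(|\nabla_vw|^2+\frac{r^2}{t^2}w^2+F^2\Big)\omega_s\,d\mu\,ds\le\frac{CN_i^2}{\V_t}.
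\end{equation}
In particular $N_{i+1}\le CN_i$. The same lemma gives $N_{i+1}^2\le C\V_t\int w_s^2\omega_s+C2^{-i}$ for every $s\in[t,2t]$. We average this over $s$. For $\Theta\ge1$ we use \eqref{e.dy} where $r\ge\Theta\sqrt t$, and $\omega_s\le e^{\Theta^2}$ elsewhere. Then we apply Lemma \ref{l.hyp} with $\tau=\varepsilon t$, where $\varepsilon\le1$ and $2^i\varepsilon\ge1$. The result is
\begin{equation}\label{e.step1}
N_{i+1}^2\le C\big(\Theta^{-2}+\varepsilon e^{\Theta^2}\big)N_i^2+Ce^{\Theta^2}\V_t\sup_{t\le s\le2t}\|H_\tau\bar w_s\|^2+C2^{-i}.
\end{equation}
Choose $\Theta$, and then $\varepsilon$, depending only on $n$, so that the coefficient of $N_i^2$ is at most $1/4$. From now on constants may depend on these choices.

\emph{Step 2: low frequencies.} Fix $s_*\in[t,2t]$ and $\varphi\in C_0^\infty(M)$ with $\|\varphi\|=1$. For $s_0\le s\le s_*$ put
\[
g_s=H_{\tau+s_*-s}\varphi,\qquad\psi_s=g_s-\lambda^{-1}Xg_s,\qquad G=(t\V_t)^{-1/2}.
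\]
Since $\tau+s_*-s\in[\varepsilon t,3t]$, the Cauchy-Schwarz inequality, \eqref{e.vol} and \eqref{e.heat} give
\begin{equation}\label{e.g}
t^{-1/2}|g_s|+|\nabla g_s|+\sqrt t\,|\Delta g_s|+t|\nabla\partial_sg_s|\le CGe^{Cr/\sqrt t}.
\end{equation}
By \eqref{e.id}, the function
\[
F^*:=(\partial_s+L^*)\psi=\lambda^{-1}\big(X^2g-\tfrac1n\Delta g-X\partial_sg\big)
\]
has zero mean on fibers. Lemma \ref{l.boch} with $\eta=\omega_s^{-1}$, together with \eqref{e.g} and \eqref{e.vol}, yields
\begin{equation}\label{e.Fs}
\int(F_s^*)^2\omega_s^{-1}\le CG^2\V_s/s .
\end{equation}
Integrating the derivative of $\langle w_s,\psi_s\rangle$, we obtain
\[
\langle H_\tau\bar w_{s_*},\varphi\rangle=\lambda^{-1}\langle w_{s_*},Xg_{s_*}\rangle+\langle w_{s_0},\psi_{s_0}\rangle+\int_{s_0}^{s_*}\langle F,\psi\rangle ds+\int_{s_0}^{s_*}\langle w,F^*\rangle ds .
\]
We estimate the four terms in turn.

The first is at most $CGN_i$, by \eqref{e.dy} and $\|\nabla H_\tau\varphi\|\le C\tau^{-1/2}$.

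In the second we can subtract the constant $g_{s_0}(o)$ from $\psi_{s_0}$, because $\int w_{s_0}=0$. The difference is bounded by $CGRe^{Cr/R}$, so this term is at most $CGRN_0$.

In the third, $\langle F,g\rangle=0$ because $\bar F=0$, and $X^2q-\frac1n\Delta q$ is orthogonal to $Xg$ by parity in $v$. Hence
\[
|\langle F,\psi\rangle|\le\int|\nabla\partial_sq|\,|\nabla g|\le CGs^{-3/2},
\]
and the time integral is at most $CG$.

In the fourth we can replace $w$ by $w-\bar w$. By \eqref{e.id}, \eqref{e.dy} at the scale $t_l$, and \eqref{e.Fs}, the interval $[t_l,t_{l+1}]$ contributes at most $C(N_l^2/\V_{t_l})^{1/2}(G^2\V_{t_l})^{1/2}=CGN_l$.

Taking the supremum over $\varphi$, we get
\[
\|H_\tau\bar w_{s_*}\|\le CGRS_i=C2^{-i/2}\V_t^{-1/2}S_i .
\]

\emph{Step 3: the recursion.} Inserting this in \eqref{e.step1} gives
\begin{equation}\label{e.rec}
N_{i+1}\le\tfrac12N_i+C2^{-i/2}S_i .
\end{equation}
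This also holds when $2^i\varepsilon<1$, since $N_{i+1}\le CN_i$. It follows that
\[
S_{i+1}+N_{i+1}\le(1+C2^{-i/2})(S_i+N_i),
\]
so $S_i\le C$. Then \eqref{e.rec} shows that $2^{(i+1)/2}N_{i+1}\le2^{-1/2}\,2^{i/2}N_i+C$. Therefore $N_i\le C2^{-i/2}$.

Now let $t$ be as in the statement, and put $s=t+R^2\in[t,2t]$. By \eqref{e.dy} and \eqref{e.Fb},
\[
\int|P_tf-q_s|^2\omega_s\le\frac{CR^2}{t\V_t}.
\]
By \eqref{e.heat}, $|q_s-q_t|\le CR^2t^{-1}\V_t^{-1}e^{-r^2/Ct}$. This completes the proof.
\end{proof}

\begin{corollary}[Gradient bounds]\label{c.avg}
Suppose $\Ric\ge0$ and $t\ge2$. For bounded measurable $f$ on $SM$,
\begin{gather}
\Big(\frac1{V(o,1)}\int_{SB(o,1)}|P_tf-H_t\bar f(o)|^2\Big)^{1/2}\le\frac C{\sqrt t}\|f\|_\infty,\label{e.avg}\\
|\nabla P_tf|(z)\le\frac{C\,\mathcal G(z)}{\sqrt t}\|f\|_\infty,\qquad \mathcal G(z)^2:=V(x,1)\,\|\nabla_zp_1(z,\cdot)\|^2,\label{e.der}
\end{gather}
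where $\nabla$ is the full gradient on $SM$. If instead $f$ is a Lipschitz function on $M$, then the left side of \eqref{e.avg} is at most $C\Lip f$.
\end{corollary}

\begin{proof}
Let $\varphi\in C_0^\infty(SM)$ vanish where $r>1$. Theorem \ref{t.avg} and \eqref{e.vol} give, for $t\ge1$,
\[
\int\Big|P_t^*\varphi-h_t(o,\cdot)\int\varphi\Big|\Big(1+\frac r{\sqrt t}\Big)\le\frac C{\sqrt t}V(o,1)^{1/2}\|\varphi\| .
\]
Pairing with $f$, or with $f-f(o)$ in the Lipschitz case, proves the averaged bounds. For \eqref{e.der} take $o=x$, and let $\varphi$ be the derivative of $p_1(z,\cdot)$ along a unit vector at $z$. Then $\int\varphi=0$, and the corresponding derivative of $P_tf$ equals $\langle P_{t-1}^*\varphi,f\rangle$.
\end{proof}

\begin{remark}
The factor $\mathcal G$ is finite and depends only on the geometry of $B(x,2)$. It is constant when $M=\mathbb R^n$, and for $n=2$ we recover the $L^\infty$ bound of \cite{ABBF} on $S\mathbb R^2$.
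\end{remark}

\section{Pointwise bounds}\label{s.4}

In addition to Assumption \ref{a.ric}, we now suppose that the sectional curvature is at least $-K$, where $K\ge0$. We put $k=1+\sqrt K$. Constants $C,c$ still depend only on $n$.

\subsection{Optimal transport}

Give $\mathbb R\times M$ the product metric $g_\times$, and let $\mathcal O=(0,1)\times B(o,2)$. We write $|A|$ for the volume of $A\subset\mathcal O$.

\begin{lemma}\label{l.ot}
There is $C_0=C_0(n)$ with the following property. For every Borel set $A\subset\mathcal O$ with $|A|>0$ there is a $C$-Lipschitz function $\phi$ on $\mathcal O$ such that
\[
\sigma\mapsto\phi(\zeta(\sigma))+\tfrac12C_0k|\dot\zeta|^2\sigma^2
\]
is convex along every geodesic $\zeta$ in $\mathcal O$, and the form $Q=\nabla^2\phi+C_0k\,g_\times\ge0$ satisfies
\[
\operatorname{tr}Q\ge c\,(|\mathcal O|/|A|)^{1/(n+1)}\quad\text{a.e. on }A .
\]
Here $\nabla^2\phi$ is the Alexandrov Hessian, which exists almost everywhere.
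\end{lemma}

\begin{proof}
By McCann's theorem \cite{Mc}, the uniform probability on $A$ is sent to the uniform probability on $\mathcal O$ by a map $\exp(\nabla\phi)$, where
\[
\phi(y)=\sup_{y'\in\overline{\mathcal O}}\big(\vartheta(y')-\tfrac12d(y,y')^2\big)
\]
for some bounded function $\vartheta$. The distances involved are at most $5$, so $\phi$ is $5$-Lipschitz. The Hessian comparison theorem gives $\nabla^2(\frac12d(\cdot,y')^2)\le C_0k\,g_\times$ in the support sense, and the convexity follows.

By \cite[Proposition 4.1 and Theorem 4.2]{CMS}, the following holds for almost every $y\in A$. The point $y'=\exp_y\nabla\phi$ is not in the cut locus of $y$, the Hessian $\mathcal H$ of $\frac12d(\cdot,y')^2$ at $y$ satisfies $\mathcal H+\nabla^2\phi\ge0$, and
\[
\det\big(d(\exp_y)_{\nabla\phi}\big)\det(\mathcal H+\nabla^2\phi)=|\mathcal O|/|A| .
\]
The first factor is at most $C$ by Bishop's inequality, since $\Ric\ge-1$. The second is at most $(\operatorname{tr}Q)^{n+1}$, since $0\le\mathcal H+\nabla^2\phi\le Q$.
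\end{proof}

The following lemma takes the place of velocity averaging. Let $\nu$ be the probability measure $ds\,d\mu/V(o,2)$ on $(0,1)\times SB(o,2)$, and put $\alpha=1/(16n(n+1))$.

\begin{lemma}[Kinetic Faber-Krahn inequality]\label{l.fk}
Let $f\in C_0^\infty(SB(o,1))$, $u_s=P_sf$ and $\varphi=(u-b)_+$ with $b>0$. Let $\chi\in C_0^\infty((0,1))$ be nonnegative, and put
\[
\epsilon=\nu(\chi\varphi>0),\qquad\mathcal E=\int\big((\chi+|\chi'|)\varphi^2+\chi|\nabla_v\varphi|^2\big)d\nu .
\]
Then $\int\chi\varphi^2d\nu\le Ck\,\epsilon^\alpha\mathcal E$.
\end{lemma}

\begin{proof}
We can assume $\epsilon>0$. Since $H^1(\mathbb S^{n-1})\subset L^{2n/(n-1)}$, every subset $E$ of a fiber satisfies
\begin{equation}\label{e.sob}
\int_E\varphi^2dv\le C|E|^{1/n}\,\overline{\varphi^2+|\nabla_v\varphi|^2},
\end{equation}
where $|E|$ is its $dv$-measure. Let $A$ be the set of $(s,x)$ such that $\chi(s)>0$ and $\{v:\varphi(s,x,v)>0\}$ has measure greater than $\sqrt\epsilon$. Then $|A|\le\sqrt\epsilon\,|\mathcal O|$. By \eqref{e.sob}, the complement of $A$ contributes at most $C\epsilon^{1/2n}\mathcal E$ to $\int\chi\varphi^2d\nu$. So we can assume $|A|>0$, and we take $\phi$ and $Q$ from Lemma \ref{l.ot}.

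The flow $\Phi_\sigma$ of $Y=\partial_s-X$ preserves $ds\,d\mu$. Its orbits project to geodesics of $\mathbb R\times M$ with velocity $\xi=(1,-v)$. The second differences
\[
\sigma^{-2}(\phi\circ\Phi_\sigma+\phi\circ\Phi_{-\sigma}-2\phi)+2C_0k
\]
are therefore nonnegative, and they converge almost everywhere to $Q(\xi,\xi)$ as $\sigma\to0$. We multiply them by the compactly supported $C^1$ function $\chi\varphi^2$, integrate, and move one difference onto this function. Fatou's lemma and dominated convergence give
\[
\int\chi\varphi^2Q(\xi,\xi)\,d\nu\le-\int Y(\chi\varphi^2)\,Y\phi\,d\nu+2C_0k\int\chi\varphi^2d\nu .
\]
Now $Y(\chi\varphi^2)=\chi'\varphi^2+2\chi\varphi\Delta_vu$. The function $Y\phi$ is affine in $v$, with $|Y\phi|+|\nabla_vY\phi|\le C$. Integrating by parts on the fibers, we find
\begin{equation}\label{e.mor}
\int\chi\varphi^2Q(\xi,\xi)\,d\nu\le Ck\,\mathcal E .
\end{equation}

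At almost every point of $A$, a unit eigenvector $e=(e_0,e')$ for the largest eigenvalue of $Q$ satisfies
\[
Q(\xi,\xi)\ge c\,\epsilon^{-1/(2n+2)}(e_0-e'\cdot v)^2 .
\]
For $0<\delta\le1$ the set $\{v:|e_0-e'\cdot v|\le\delta\}$ has measure at most $C\sqrt\delta$. Indeed, if $|e'|\le1/4$ and $\delta\le1/2$ it is empty, and if $|e'|>1/4$ it lies in a slab of width $8\delta$. Using \eqref{e.sob} on this set and \eqref{e.mor} on its complement, we see that $A$ contributes at most
\[
C\big(\delta^{1/2n}+k\,\delta^{-2}\epsilon^{1/(2n+2)}\big)\mathcal E .
\]
Take $\delta=\epsilon^{1/(8n+8)}$.
\end{proof}

\subsection{Smoothing}

\begin{proposition}\label{p.dg}
For $z=(o,v)$ we have $V(o,1)\,\|p_{1/4}(z,\cdot)\|^2\le Ck^{1/\alpha}$.
\end{proposition}

\begin{proof}
Let $f=p_{1/4}(z,\cdot)\in C_0^\infty(SB(o,1))$ and $u_s=P_sf$. For $b>0$ put
\[
s_j=\tfrac14(1-2^{-j}),\qquad b_j=b(1-2^{-j}),\qquad U_j=\|(u_{s_j}-b_j)_+\|^2/V(o,2).
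\]
We apply Lemma \ref{l.fk} to $\varphi=(u-b_{j+1})_+$, with $\chi$ supported in $(s_j,s_{j+1})$ and satisfying $0\le\chi\le1$, $\int|\chi'|\le2$ and $\int\chi\ge2^{-j-4}$. At every level $b'\ge0$,
\[
\frac d{ds}\|(u_s-b')_+\|^2=-2\|\nabla_v(u_s-b')_+\|^2\le0 .
\]
Consequently $\mathcal E\le4U_j$ and $U_{j+1}\le2^{j+4}\int\chi\varphi^2d\nu$, and Chebyshev's inequality gives $\epsilon\le4^{j+1}U_j/b^2$. Thus
\[
U_{j+1}\le Ck\,8^j(U_j/b^2)^\alpha U_j .
\]
If $b^2=C'k^{1/\alpha}U_0$ with $C'=C'(n)$ large, induction gives $U_j\le8^{-j/\alpha}U_0$. Hence $u_{1/4}\le b$. Since $u_{1/4}(z)=\|f\|^2$, the claim follows.
\end{proof}

The power of $K$ disappears after a logarithmic waiting time.

\begin{proposition}\label{p.wait}
There is $C_1=C_1(n)\ge1$ such that, if $R=C_1\log(e+K)$ and $R^2\le T$, then for every $z'=(o,v')$
\[
V(o,R)\,\|p_R(\cdot,z')\|^2\le CR^n .
\]
\end{proposition}

\begin{proof}
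Put $u_s=p_s(\cdot,z')$ and $D=R^n/V(o,R)$. For $s\le R$, the function $\bar u_s$ is a probability density supported in the closed ball of radius $R$ around $o$. By Minkowski's inequality, \eqref{e.heat} and the Bishop-Gromov inequality,
\[
\|H_1\bar u_s\|^2\le\sup_{d(o,y)\le R}h_2(y,y)\le CD .
\]
We apply Lemma \ref{l.hyp} with $m=0$ and $\tau=1$, and recall that $\|u_s\|$ is nonincreasing. For $1/4\le s<s+\theta\le R$ this gives
\[
\|u_{s+\theta}\|^2\le C\theta^{-1}\|u_s\|^2+CD .
\]
Fix $\theta=\theta(n)$ so that the coefficient $C\theta^{-1}$ equals $1/2$. By Proposition \ref{p.dg} and \eqref{e.flip}, $\|u_{1/4}\|^2\le Ck^{1/\alpha}D$. Iterating, we get
\[
\|u_R\|^2\le C(2^{-R/\theta}k^{1/\alpha}+1)D,
\]
which is at most $CD$ when $C_1$ is large.
\end{proof}

\subsection{The local limit theorem and gradient bounds}

\begin{theorem}[Local limit theorem]\label{t.main}
There is $C=C(n)$ with the following property. Let $M$ be complete, with $\Ric\ge-1/T$ and sectional curvature at least $-K$, and put
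\[
\Lambda=C\log^{1+n/2}(e+K).
\]
Then for $\Lambda^2\le t\le T$ and all $z,z'\in SM$,
\[
|p_t(z,z')-h_t(x,x')|\le\frac\Lambda{\sqrt t\,V(x,\sqrt t)}\exp\Big(-\frac{d(x,x')^2}{Ct}\Big).
\]
\end{theorem}

\begin{proof}
Let $R$ be as in Proposition \ref{p.wait}. We can assume $t\ge4R^{n+2}$, so that $s=t/2-R\ge t/4\ge R^{n+2}$. Put $e(z,z')=p_{s+R}(z,z')-h_s(x,x')$. We apply Theorem \ref{t.avg} to $f=p_R(\cdot,z')$, which has integral one. Together with Proposition \ref{p.wait}, it gives
\[
\int e(z,z')^2e^{d(x,x')^2/Cs}d\mu(z)\le\frac{CR^{n+2}}{s\,V(x',\sqrt s)}.
\]
By \eqref{e.flip} the same holds with the roles of $z$ and $z'$ exchanged. By \eqref{e.heat}, the kernel $h_s$ satisfies both bounds without the factor $R^{n+2}/s\le1$.

Write $*$ for composition of kernels on $SM$. Then
\[
p_t-h_{2s}=e*e+e*h_s+h_s*e .
\]
The Cauchy-Schwarz inequality and $d(x,x')^2\le2d(x,y)^2+2d(y,x')^2$ give
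\[
|p_t(z,z')-h_{2s}(x,x')|\le\frac{CR^{1+n/2}}{\sqrt s}\,\frac{e^{-d(x,x')^2/Cs}}{V(x,\sqrt s)^{1/2}V(x',\sqrt s)^{1/2}}.
\]
By \eqref{e.vol} we can replace $x'$ by $x$ in the denominator, after increasing $C$. Finally $t-2s=2R$, so \eqref{e.heat} gives $|h_t-h_{2s}|\le CRt^{-1}V(x,\sqrt t)^{-1}e^{-d(x,x')^2/Ct}$.
\end{proof}

\begin{corollary}\label{c.main}
Suppose that $\Ric\ge0$ and that the sectional curvature is at least $-K$. Write $d=d(x,x')$.
\begin{enumerate}
\item \emph{(Gradient estimate.)} For bounded measurable $f$ on $SM$ and $t>0$,
\[
|P_tf(z)-P_tf(z')|\le C\,\frac{d+\Lambda}{\sqrt t}\,\|f\|_\infty .
\]
\item \emph{(Bakry-\'Emery type estimate.)} For Lipschitz $f$ on $M$ and $t\ge\Lambda^2$,
\[
|P_tf(z)-H_tf(x)|\le C\Lambda\Lip f,\qquad|P_tf(z)-P_tf(z')|\le(d+C\Lambda)\Lip f .
\]
\item \emph{(Li-Yau type bounds.)} For $t\ge C\Lambda(\Lambda+d)$,
\[
\frac c{V(x,\sqrt t)}e^{-Cd^2/t}\le p_t(z,z')\le\frac C{V(x,\sqrt t)}e^{-d^2/Ct}.
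\]
The upper bound holds for all $t\ge\Lambda^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $t\ge\Lambda^2$, Theorem \ref{t.main} and \eqref{e.vol} give
\[
\int|p_t(z,z')-h_t(x,x')|\Big(1+\frac{d(x,x')}{\sqrt t}\Big)d\mu(z')\le\frac{C\Lambda}{\sqrt t}.
\]
Part (1) follows because $|\nabla H_t\bar f|\le Ct^{-1/2}\|f\|_\infty$ by \eqref{e.heat}, and it is trivial for $t<\Lambda^2$. Part (2) follows by pairing with $f-f(x)$ and using $\Lip H_tf\le\Lip f$.

The upper bound in (3) is immediate. The lower bound for $h_t$ and Theorem \ref{t.main} give $p_t\ge c/V(x,\sqrt t)$ when $d\le\sqrt t$ and $t\ge C\Lambda^2$. In general, let $l=1+\lfloor9d^2/t\rfloor$, so that $t/l\ge C\Lambda^2$ by the hypothesis on $t$. Divide a minimizing geodesic from $x$ to $x'$ into $l$ equal pieces. In the Chapman-Kolmogorov equation, restrict the intermediate positions to the balls of radius $\frac13\sqrt{t/l}$ around the division points. Volume doubling then gives $p_t\ge c^l/V(x,\sqrt t)$.
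\end{proof}

\begin{remark}[The estimates are sharp]
In $\mathbb R^n$ we have $\mathbb Ex_t=x+\lambda^{-1}(1-e^{-\lambda t})v$, while $h_t(x,\cdot)$ has mean $x$. So the rate $t^{-1/2}$ in Theorem \ref{t.main} cannot be improved. Linear functions also show that in (2) the coefficient of $d$ is optimal and that an additive term is needed. For $t<\Lambda^2$, finite speed gives the second inequality in (2) with $2t$ in place of $C\Lambda$.
\end{remark}

\begin{remark}[Other noise levels]\label{r.gamma}
The operator $X+\gamma\Delta_v$ equals $\gamma L$ for the metric multiplied by $\gamma^2$. Denote its semigroup and kernel by $P^\gamma_t$ and $p_t^\gamma$. If the sectional curvature is at least $-K$, then Theorem \ref{t.main} gives
\[
|p^\gamma_{\gamma s}(z,z')-h_s(x,x')|\le\frac{Ce^{-d(x,x')^2/Cs}}{\gamma\sqrt s\,V(x,\sqrt s)},\qquad\frac C{\gamma^2}\le s\le\frac1{\lambda K}.
\]
This is a pointwise form, with the optimal rate, of the convergence to Brownian motion in \cite{Li,ABT}.

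It also shows that the Ricci condition is necessary. On such a manifold, $\Ric\ge0$ holds if and only if, for all large $\gamma$, all $t\ge0$ and all Lipschitz $f$ on $M$,
\[
|P_t^\gamma f(z)-P_t^\gamma f(z')|\le\big(d(x,x')+C/\gamma\big)\Lip f .
\]
One implication is Corollary \ref{c.main}(2) and the preceding remark, after rescaling. For the other, take $t=\gamma s$ and let $\gamma\to\infty$. We get $\Lip H_sf\le\Lip f$ for small $s$, hence for all $s$, and this is equivalent to $\Ric\ge0$ by \cite{vRS}.
\end{remark}

\begin{example}[Nonnegative sectional curvature]
When $K=0$ the hypotheses are scale invariant, so the constants depend only on $n$ at every noise level. For instance, let $M$ be closed with diameter $D$, and take $\gamma=1/D$. Then $c\le\operatorname{Vol}(M)\,p_t^\gamma\le C$ everywhere at time $t=CD$. Since the speed is one, no choice of $\gamma$ achieves this before time $D$.
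\end{example}

\section{Trapping in positive Ricci curvature}\label{s.5}

We now show that the sectional curvature cannot be removed from Section \ref{s.4}. The metrics are doubly warped products of the kind introduced by P.~Nabonnand \cite{Na} and used by G.~Wei \cite{We}.

\begin{theorem}[Trapping]\label{t.trap}
Let $n\ge4$ and $K\ge2$. There are a complete noncompact $n$-dimensional manifold with $\Ric>0$ and sectional curvature at least $-K$, and a point $z_0=(x_0,v_0)$, such that for all $t\ge0$
\[
\mathbb P^{z_0}\Big(\sup_{s\le t}d(x_0,x_s)>5K^{-1/4}\Big)\le\frac{C(1+t)}{\log K}.
\]
\end{theorem}

\begin{proof}
On $\mathbb R^{n-1}\times(\mathbb R/2\pi\mathbb Z)$, with polar coordinates in the first factor, consider the smooth complete metric
\[
g_0=dr^2+b(r)^2g_{\mathbb S^{n-2}}+a(r)^2d\theta^2,\qquad a=(1+r^2)^{-1/8},\quad b=ra .
\]
Its curvature operator is diagonal in an adapted orthonormal frame, with eigenvalues
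\begin{align*}
-\frac{b''}b&=\frac{3r^2+12}{16(1+r^2)^2}, & -\frac{a''}a&=\frac{4-5r^2}{16(1+r^2)^2},\\
-\frac{a'b'}{ab}&=\frac{3r^2+4}{16(1+r^2)^2}, & \frac{1-(b')^2}{b^2}&\ge0 .
\end{align*}
Only $-a''/a$ can be negative, and it exceeds $-1$. The Ricci curvatures in the $r$ and $\theta$ directions are $-a''/a-(n-2)b''/b$ and $-a''/a-(n-2)a'b'/ab$. Both are positive for $n\ge4$, and so is the Ricci curvature in the spherical directions.

We use the metric $\gamma^2g_0$ with $\gamma=K^{-1/2}$. Its kinetic Brownian motion is the diffusion on the unit tangent bundle of $g_0$ generated by
\[
\mathcal L=\gamma^{-1}X+\Delta_v ,
\]
where $X$ now refers to $g_0$. Split a $g_0$-unit vector into orthonormal components $v=(v_r,v_S,v_\theta)$, and define the smooth functions
\[
I=g_0(\partial_\theta,v)=av_\theta,\qquad J=g_0(ra^2\partial_r,v).
\]
Since $\partial_\theta$ is a Killing field, $XI=0$. Also $\Delta_vI=-\lambda I$ and $|\nabla_vI|^2=a^2-I^2$. So where $I>0$,
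\[
\mathcal L(-\log I)=n-2+\frac{a^2}{I^2}.
\]
We cancel the last term with a corrector. Because $-1/4\le ra'/a\le0$,
\[
XJ=a^2\Big[\Big(1+\frac{2ra'}a\Big)v_r^2+\Big(1+\frac{ra'}a\Big)|v_S|^2+\frac{ra'}av_\theta^2\Big]\ge\frac{a^2}2-\frac34I^2 .
\]
Therefore $\Psi=-\log I-2\gamma J/I^2$ satisfies
\[
\mathcal L\Psi\le n-\tfrac12+2\gamma\,|\Delta_v(J/I^2)| .
\]

Let $\delta=\gamma^{1/8}$. On the compact set $\{I\ge\delta\}$ we have $a\ge\delta$, so $r\le\delta^{-4}$. Hence $|J/I^2|\le\delta^{-6}$ and $|\Delta_v(J/I^2)|\le C\delta^{-8}$ there. It follows that $\mathcal L\Psi\le C$ and $|\Psi+\log I|\le2$ on this set.

Start the process at $r=0$ with $v_0=\partial_\theta$, so that $I=1$ and $\Psi=0$. Let $\tau$ be the first time at which $I=\delta$. Since $I\le1$, Dynkin's formula gives
\[
\mathbb P^{z_0}(\tau\le t)\log(1/\delta)\le\mathbb E^{z_0}\big[-\log I(x_{t\wedge\tau},v_{t\wedge\tau})\big]\le Ct+2 .
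\]
Here $\log(1/\delta)=\frac1{16}\log K$. Up to time $\tau$, the distance to $x_0$ in the metric $\gamma^2g_0$ is at most $\gamma(\delta^{-4}+\pi)\le5K^{-1/4}$.
\end{proof}

\begin{corollary}
Let $n\ge4$. In Theorem \ref{t.main} and Corollary \ref{c.main}(1), $\Lambda$ cannot be replaced by a quantity that is $o(\sqrt{\log K})$ as $K\to\infty$. In Corollary \ref{c.main}(2) and (3), it cannot be replaced by a constant depending only on $n$.
\end{corollary}

\begin{proof}
We use the manifolds of Theorem \ref{t.trap}, with $K$ large. Let $f$ be the indicator of the closed ball of radius $5K^{-1/4}$ around $x_0$. For $t\le c\log K$ we have $P_tf(z_0)\ge3/4$. On a complete noncompact manifold with $\Ric\ge0$, one has $V(x,r)\le C(r/R)V(x,R)$ for $r\le R$ \cite{Ya}. Thus $\int f\le CK^{-1/4}V(x_0,1)$. This rules out the upper bound in (3) with dimensional constants.

Since $P_t$ preserves $\mu$, there is $z'\in SB(x_0,1)$ with $P_tf(z')\le1/4$. Taking $t=c\log K$ in (1) forces $\Lambda\ge c\sqrt{\log K}$. As Theorem \ref{t.main} implies (1), the same lower bound applies to it.

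For (2), fix $t\ge2$ and let $f=\min(d(x_0,\cdot),\sqrt t)$. Then $P_tf(z_0)\to0$ as $K\to\infty$. On the other hand, the lower bound for $h_t$ and the volume estimate above give $H_tf(x_0)\ge c\sqrt t$. By Corollary \ref{c.avg}, there is $z'\in SB(x_0,1)$ with $P_tf(z')\ge c\sqrt t-C$. Since $t$ is arbitrary, both inequalities in (2) fail with dimensional constants.
\end{proof}

\begin{remark}
For $n\ge4$, the best exponent of $\log K$ in $\Lambda$ lies between $1/2$ and $1+n/2$, and we have not determined it. For $n=2$ the Ricci and sectional conditions coincide. For $n=3$ we do not know whether $\Ric\ge0$ alone implies the pointwise estimates.
\end{remark}

\end{document}
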